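\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title{Separating points by Kodaira fibrations}
\author{Claude}
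\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porowski proved that finitely many points of a hyperbolic curve in characteristic zero can be told apart, on a finite \'etale cover, by the isogeny classes of the Jacobians in a family of smooth proper curves.
We give a short proof which needs neither anabelian geometry nor the theorems on resolution of nonsingularities.
The family is a classical Kodaira fibration, and a single family serves for all lifts of the points.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Let $X$ be a hyperbolic curve over an algebraically closed field $k$ of characteristic zero.
A family $Y\to X$ of smooth proper connected curves attaches to each point $x\in X(k)$ the isogeny class of the Jacobian of $Y_x$.
Porowski~\cite{porowski} asked whether finitely many prescribed points can be told apart in this way, and showed that they can once $X$ is replaced by a cover.
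Here and below a \emph{cover} is a connected finite \'etale cover.
We give a short proof of his theorem, in the following form.

\begin{definition}
Let $S\subset X(k)$ be a finite set and $X'\to X$ be a cover.
A family $Y\to X'$ of smooth proper connected curves \emph{separates} $S$ if the Jacobians of $Y_a$ and $Y_b$ are nonisogenous whenever $a,b\in X'(k)$ lie over two different points of $S$.
\end{definition}

\begin{theorem}\label{s1:thm:main}
For every finite set $S\subset X(k)$ there are a cover $X'\to X$ and a family $Y\to X'$ which separates $S$.
\end{theorem}

This contains \cite[Theorem~1.2]{porowski}, where the family is allowed to depend on the choice of a lift of $S$ to $X'$.

As in~\cite{porowski}, the fibres will be distinguished by a $p$-adic invariant.
Suppose that $k$ is an algebraic closure of the fraction field of a strictly henselian discrete valuation ring of mixed characteristic $(0,p)$, for instance $k=\Qpbar$.
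The \emph{toric rank} $t(W)$ of a smooth proper curve $W$ over $k$ is the dimension of the toric part of the semiabelian reduction of its Jacobian.
It depends only on the isogeny class of the Jacobian.
Say that a proper hyperbolic curve over $k$ \emph{admits resolution of nonsingularities} if each of its semistable models is dominated by the stable model of some cover.
Our construction also gives the following statement, in which the valuation is prescribed.

\begin{theorem}\label{s1:thm:toric}
Let $k$ be such a valued field and let $X$ be a proper hyperbolic curve over $k$ which admits resolution of nonsingularities.
Then the family in Theorem~\ref{s1:thm:main} can be chosen so that $t(Y_a)\ne t(Y_b)$ whenever $a$ and $b$ lie over two different points of $S$.
\end{theorem}

Mochizuki and Tsujimura \cite[Theorem~A]{mochizuki_tsujimura} established the hypothesis for all proper hyperbolic curves over $\Qpbar$.
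The toric rank theorem \cite[Theorem~1.4]{porowski} is derived from the same input, quoted there as Theorem~6.7; after the reduction to proper curves, Theorem~\ref{s1:thm:toric} replaces the rest of that derivation.
We do not reprove this input, and Theorem~\ref{s1:thm:main} does not use it.

The proof of \cite[Theorem~1.2]{porowski} rests on a numerical criterion from combinatorial anabelian geometry, a compactness argument over cuspidal isomorphisms of fundamental groups, and Tamagawa's resolution of nonsingularities~\cite{tamagawa}.
We replace these by two observations.
First, for a suitable Kodaira fibration the toric rank of a fibre just counts the components of a fixed special fibre which meet the branch locus.
Second, Tamagawa's theorem can be bypassed because we are free to choose $p$: on an $A_5$-cover over $\Fp$ the Cartier operator has a repeated nonzero eigenvalue for suitable $p$, and so every rational point is a zero of a logarithmic form.
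What remains is classical: semistable reduction, specialization of tame coverings, Cassels' embedding theorem, and the results of Weil and Manin on the number of points of a curve over $\Fp$.

Several ideas are borrowed.
The plan of embedding the base ring in $\Z_p$, placing vertical components over the given points, and detecting them by toric ranks of coverings branched over a moving point is Porowski's.
The fibrations are those of Kodaira~\cite{kodaira} and Atiyah~\cite{atiyah}.
It is well known that zeros of a logarithmic form produce new components in the reduction of a $\mu_p$-torsor; see~\cite{raynaud,saidi_p}, and~\cite{lepage} for the use of this mechanism in resolution of nonsingularities.
The way Lemma~\ref{s3:lem:support} turns a path into a cycle also occurs in \cite[\S2]{openai}.
Our choice of $p$ follows the argument used by Ogus~\cite{ogus} to find ordinary primes of abelian surfaces.

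Section~\ref{s:families} constructs the families.
Section~\ref{s:counting} computes the toric ranks of their fibres and deduces a criterion for separation.
Section~\ref{s:vertical} produces vertical components, and Section~\ref{s:separating} proves the two theorems.

\section{Kodaira families}\label{s:families}

In this section we recall the construction of Kodaira and Atiyah, arranged so that a fibre does not depend on the choice of a lift.
The field $k$ is algebraically closed of characteristic zero.

If $W$ is a smooth proper connected curve over any algebraically closed field, $D\subset W$ is a finite set of closed points and $r$ is a prime different from the characteristic, there is an exact sequence
\begin{equation}\label{s2:eq:residues}
0\to H^1(W,\mu_r)\to H^1(W\setminus D,\mu_r)\xrightarrow{\ \mathrm{res}\ }\bigoplus_{D}\Z/r\Z\xrightarrow{\ \mathrm{sum}\ }\Z/r\Z .
\end{equation}
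The residue at a point of the torsor $y^r=f$ is the order of $f$ there, modulo $r$.

Let $C$ be a proper hyperbolic curve over $k$, let $\ell$ be a prime and let $q\colon Z\to C$ be a cover of degree divisible by $\ell$.
Write $\widetilde C\to C$ and $\widetilde Z\to Z$ for the maximal abelian covers of exponent $\ell$.
For $c\in C(k)$ put $D_c=q^{-1}(c)$.
By~\eqref{s2:eq:residues} the classes in $H^1(Z\setminus D_c,\mu_\ell)$ with residue $1$ at every point of $D_c$ form a coset of $H^1(Z,\mu_\ell)$.
This subgroup dies on $\widetilde Z$, so all these classes have the same pullback to $\widetilde Z$.

\begin{definition}\label{s2:def:fibre}
We write $Y(c)\to\widetilde Z$ for the branched covering of smooth proper curves defined by this common pullback.
\end{definition}

It is cyclic of degree $\ell$ and totally ramified over the points above $c$, so $Y(c)$ is connected.
Its formation commutes with extension of the algebraically closed field $k$.

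\begin{proposition}\label{s2:prop:family}
There is a family $Y\to\widetilde C$ of smooth proper connected curves whose fibre over any point above $c\in C(k)$ is isomorphic to $Y(c)$.
\end{proposition}

\begin{proof}
The divisor $E=\widetilde C\times_C Z$ on $\widetilde C\times Z$ is the pullback of the graph of $q$ in $C\times Z$.
Modulo $\ell$, the cohomology class of the graph has K\"unneth components in $H^i(C)\otimes H^{2-i}(Z)$ for $i=0,1,2$.
The component with $i=0$ is $\deg q$, hence zero.
The other two die on $\widetilde C\times Z$, because $H^i(C,\Z/\ell\Z)\to H^i(\widetilde C,\Z/\ell\Z)$ vanishes for $i=1,2$.
By the Kummer sequence, $\Oc(E)$ is therefore the $\ell$-th power of a line bundle.

This gives a cyclic covering of $\widetilde C\times Z$, locally of the form $y^\ell=f$ with $f$ an equation of $E$.
It is smooth over $\widetilde C$, since $E$ is \'etale over $\widetilde C$.
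Its pullback $Y$ to $\widetilde C\times\widetilde Z$ has the required fibres.
\end{proof}

\section{Counting components}\label{s:counting}

In this section we compute $t(Y(c))$ and then choose $Z$ so that the answer distinguishes given sets of points; the outcome is Proposition~\ref{s3:prop:criterion}.
Let $k$ be a valued field as in Theorem~\ref{s1:thm:toric}.
Models are taken over its valuation ring; they descend to discrete valuation rings, where the usual theory applies.
By a component or a node of a semistable model we mean an irreducible component or a node of its special fibre.
For any semistable model of a curve $W$ we have \cite[\S9.2]{blr}
\begin{equation}\label{s3:eq:euler}
t(W)-1=\#\{\text{nodes}\}-\#\{\text{components}\}.
\end{equation}

We use two standard facts on tame coverings~\cite{saidi_tame,wewers}.
Let $\cC$ be a semistable model of a proper hyperbolic curve $C$ and let $D\subset C(k)$ be a finite, possibly empty, set of points with distinct smooth reductions.
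For a component $v$, let $v^\circ\subset v$ be the complement of the nodes and of the reductions of the points of $D$.
\begin{enumerate}[label=(T\arabic*)]
\item The normalization of $\cC$ in a Galois covering of $C$ of degree prime to $p$, unramified outside $D$, is semistable and is \'etale over every $v^\circ$.
Its nodes are the points above the nodes of $\cC$, and the two branches of a node have the same ramification index.
\item Let $r\ne p$ be a prime and let $\chi_v\in H^1(v^\circ,\mu_r)$ be classes with opposite residues at the two branches of every node.
Then there is a class $\chi\in H^1(C\setminus D,\mu_r)$ such that the normalization of $\cC$ in the corresponding covering induces $\chi_v$ on each $v^\circ$.
This normalization is \'etale over the nodes where the residues vanish, and the residues of $\chi$ along $D$ are those of the $\chi_v$.
\end{enumerate}

Fix $C$ and $\cC$.
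For a Galois cover $Z\to C$ of degree prime to $p$, let $\cZ$ be the normalization of $\cC$ in $Z$, and let $d_v(Z)$ be the order of the stabilizer in $\Gal(Z/C)$ of a component of $\cZ$ above $v$.
There are $\deg(Z/C)/d_v(Z)$ such components, each of degree $d_v(Z)$ over $v$.
In a tower $Z'\to Z\to C$ of such covers, stabilizers map onto stabilizers, so $d_v(Z')/d_v(Z)$ is an integer dividing $\deg(Z'/Z)$.
Moreover, a stabilizer for a compositum embeds in the product of the stabilizers for the factors.
Hence a prime divides $d_v$ of a compositum if and only if it divides $d_v$ of some factor.

Now take a prime $\ell\ne p$ and use the notation of Section~\ref{s:families}.
The cover $\widetilde Z\to C$ is again Galois of degree prime to $p$.

\begin{lemma}\label{s3:lem:formula}
Suppose that $c\in C(k)$ reduces to a smooth point of $\cC$ on the component $v$, and that $\ell$ divides $d_v(Z)$. Then
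\[
t(Y(c))-1=\ell\bigl(t(\widetilde Z)-1\bigr)+(\ell-1)\,\frac{\deg(\widetilde Z/C)}{d_v(\widetilde Z)}.
\]
\end{lemma}

\begin{proof}
By (T1) the points of $D_c$ have distinct smooth reductions on $\cZ$.
Each component above $v$ carries $d_v(Z)\equiv0\pmod \ell$ of them, and the other components carry none.
By~\eqref{s2:eq:residues}, each component above $v$ has a $\mu_\ell$-class with residue $1$ at these points and $0$ at the nodes.
Take the zero class on the other components.
Then (T2) gives a class $\chi$ with residue $1$ along $D_c$, whose covering of $\cZ$ is \'etale over all nodes and splits over all components not above $v$.

We may compute $Y(c)$ using this particular $\chi$.
Let $\widetilde\cZ$ and $\cY$ be the normalizations of $\cC$ in $\widetilde Z$ and $Y(c)$.
They are semistable, by (T1) applied first to $\widetilde Z\to C$ and then to $Y(c)\to\widetilde Z$.
Away from the branch locus, $\cY\to\widetilde\cZ$ is the pullback of the covering just constructed.
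So $\cY$ has $\ell$ nodes over each node of $\widetilde\cZ$, and $\ell$ components over each component not above $v$.
Each of the $\deg(\widetilde Z/C)/d_v(\widetilde Z)$ components above $v$ contains the reduction of a branch point, and so has only one component of $\cY$ over it.
Now apply~\eqref{s3:eq:euler}.
\end{proof}

Thus we only have to make the numbers $d_v(\widetilde Z)$ different.

\begin{definition}
Let $U$ be a union of components of $\cC$.
We say that $U$ has \emph{no rational tails} if every smooth rational component of $U$ meets the union of the other components of $U$ in at least two points.
\end{definition}

\begin{lemma}\label{s3:lem:support}
Suppose that $U$ has no rational tails.
Let $v\subset U$ be a component and $r\ne p$ be a prime.
Then there is a Galois cover $Z\to C$ of $r$-power degree with $d_v(Z)>1$ and with $d_w(Z)=1$ for all components $w\not\subset U$.
\end{lemma}

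\begin{proof}
We apply (T2), with $D$ empty, to two kinds of data.
On a component of positive geometric genus we can take a nonzero class with no residues.
Given an oriented cycle in the dual graph, possibly a loop, we can take on each of its components a class with residue $1$ at the outgoing branch, $-1$ at the incoming branch and $0$ elsewhere.
In both cases we take zero on all remaining components.
This proves the lemma if $v$ has positive geometric genus or lies on a cycle in $U$.

Otherwise $v$ is smooth and rational, and it meets two distinct connected components $U_1,U_2$ of the union of the other components of $U$, each in one point.
Each $U_i$ contains a component of positive geometric genus or a cycle, since otherwise the tree $v\cup U_i$ would have a leaf in $U_i$ which is a rational tail of $U$.
Use the data above on $U_1$ and $U_2$ simultaneously.
We get a cyclic cover $C_1\to C$ of degree $r$ which splits over all components outside $U_1\cup U_2$, and which has $d_w(C_1)=r$ for some $w$ in each $U_i$.
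The preimages of $U_1$ and $U_2$ are therefore connected.
Each of the $r$ components above $v$ meets both preimages, so it lies on a cycle in the preimage of $U$.

Such a cycle gives a cyclic cover $C_2\to C_1$ of degree $r$ which does not split over some component above $v$, but splits over all components outside the preimage of $U$.
The conjugates of $C_2$ under $\Gal(C_1/C)$ also split there.
Their compositum is the required $Z$.
\end{proof}

\begin{proposition}\label{s3:prop:criterion}
Let $S_1,\dots,S_n\subset C(k)$ be finite nonempty sets of points which reduce to smooth points of $\cC$.
Let $U_1,\dots,U_n$ be unions of components with no rational tails, such that a point of $S_j$ reduces into $U_i$ if and only if $i=j$.
Then there are a prime $\ell$ and a cover $Z\to C$ of degree divisible by $\ell$ such that
\[
t(Y(c))\ne t(Y(c'))\qquad\text{for all } c\in S_i,\ c'\in S_j,\ i\ne j.
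\]
\end{proposition}

\begin{proof}
Choose distinct primes $\ell,r_1,\dots,r_n$, all different from $p$.
Write $v(c)$ for the component containing the reduction of $c$.
For every $i$ and every $c\in S_i$, apply Lemma~\ref{s3:lem:support} to $v(c)\subset U_i$, once with the prime $\ell$ and once with $r_i$.
Let $Z$ be the compositum of all these covers.
For $c\in S_i$ the primes dividing $d_{v(c)}(Z)$ are exactly $\ell$ and $r_i$.
The same holds for $d_{v(c)}(\widetilde Z)$, as $\widetilde Z\to Z$ has $\ell$-power degree.
So $d_{v(c)}(\widetilde Z)$ determines $i$, and by Lemma~\ref{s3:lem:formula} so does $t(Y(c))$.
\end{proof}

\section{Vertical components}\label{s:vertical}

In this section we prove the two lemmas which take the place of resolution of nonsingularities.
A regular differential form on a smooth proper curve over $\Fpbar$ is called \emph{logarithmic} if it is fixed by the Cartier operator.

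\begin{lemma}\label{s4:lem:form}
Let $p>5$ and let $W\to W_0$ be an \'etale $A_5$-torsor of smooth proper geometrically connected curves over $\Fp$.
Suppose that
\[
\#W(\Fp)\not\equiv\#W_0(\Fp)\pmod p.
\]
Then every point $x\in W(\Fp)$ is a zero of a nonzero logarithmic form on $W_{\Fpbar}$.
\end{lemma}

\begin{proof}
Put $V=H^0(W,\Omega^1)\otimes_{\Fp}\Fpbar$.
Let $\gamma$ be the $\Fpbar$-linear extension to $V$ of the Cartier operator of $H^0(W,\Omega^1)$, and let $\sigma$ act on $V$ by raising coefficients to the $p$-th power.
These maps commute with each other and with $A_5$, and the Cartier operator of $W_{\Fpbar}$ is $\gamma\sigma^{-1}$.

Write $V=V_0\oplus V'$, where $V_0=V^{A_5}$ is the space of forms coming from $W_0$ and $V'$ is the sum of the nontrivial isotypic components.
Manin's congruence~\cite{manin} says that
\[
\#W(\Fp)\equiv1-\tr(\gamma\mid V),\qquad \#W_0(\Fp)\equiv1-\tr(\gamma\mid V_0)\pmod p .
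\]
Hence $\gamma$ has a nonzero eigenvalue $\lambda$ on $V'$.
The eigenspace in $V'$ is a nonzero representation of $A_5$ without invariants.
As $A_5$ is perfect, it has dimension at least two, so it contains a form $\eta\ne0$ vanishing at $x$.

Since $x$ is rational, every form $\sigma^j\eta$ vanishes at $x$; it is also an eigenvector of $\gamma$ with eigenvalue $\lambda^{p^j}\ne0$.
Thus $\gamma\sigma^{-1}$ is a semilinear bijection of the span of these forms.
By Lang's theorem this span has a basis of fixed vectors, and any one of them will do.
\end{proof}

Now let $X$ be a proper hyperbolic curve over $\Qpbar$ with a smooth model $\cX$.
Let $C\to X$ be the maximal abelian cover of exponent $p$, with Galois group $G$, and let $\cC$ be a semistable model of $C$ to which the action of $G$ extends.
The quotient of a semistable model by a finite group is semistable (\cite[Appendice]{raynaud}, \cite[Proposition~10.3.48]{liu}).
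In particular $\cC/G$ dominates the stable model $\cX$, and we get a morphism
\[
f\colon\cC\to\cC/G\to\cX .
\]

\begin{lemma}\label{s4:lem:vertical}
If a nonzero logarithmic form $\omega$ on the special fibre of $\cX$ vanishes at a point $x$, then $f^{-1}(x)$ is a union of components of $\cC$.
\end{lemma}

\begin{proof}
The form $\omega$ comes from a $p$-torsion line bundle on the special fibre: the associated $\mu_p$-torsor is locally $y^p=u$, with $u$ a unit and $\omega=du/u$ \cite[Proposition~III.4.14]{milne}.
The $p$-torsion of the Jacobian of $\cX$ is finite and flat, so this line bundle lifts to a $p$-torsion line bundle on $\cX$.
Hence the torsor lifts to a $\mu_p$-torsor $\cT\to\cX$.

As $\omega\ne0$, the special fibre of $\cT$ is integral.
So $\cT$ is normal and connected, and its generic fibre is $C/H$ for some subgroup $H\subset G$.
The special fibre of $\cT$ is singular at the point above $x$, because $du$ vanishes at $x$.
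This singularity is not a node, since a purely inseparable covering of a smooth curve is unibranch.
Thus $\cT$ is not semistable above $x$.

The fibre $F$ of the birational morphism $\cC/G\to\cX$ over $x$ is connected, by Zariski's main theorem.
If it were a point, then $f$ would be finite over a neighbourhood of $x$.
Over that neighbourhood the semistable model $\cC/H$ would be the normalization of $\cX$ in $C/H$, which is $\cT$, a contradiction.
Therefore $F$ is a union of components of $\cC/G$.
Its preimage is a union of components of $\cC$, since $G$ is transitive on the fibres of the finite morphism $\cC\to\cC/G$.
\end{proof}

\section{Separating points}\label{s:separating}

In this section we prove both theorems by checking the hypothesis of Proposition~\ref{s3:prop:criterion}.
We may assume that $S$ is nonempty.

\begin{proof}[Proof of Theorem~\ref{s1:thm:main}]
We may replace $X$ by a cover and $S$ by its full preimage, so we may assume that $X$ has genus at least two.
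It is then enough to treat the compactification of $X$, since covers and families can be restricted.
The fundamental group of a proper hyperbolic curve maps onto a free profinite group of rank two, hence onto $A_5$.
Passing to one more cover, we may therefore assume that $X$ is an $A_5$-cover of a proper hyperbolic curve $X_0$.
Let $g>g_0$ be the genera of $X$ and $X_0$, and write $S=\{s_1,\dots,s_n\}$.

\smallskip
\emph{Choice of $p$.}
Fix a prime $N>2g$.
Choose a finitely generated subring $R\subset k$, containing $1/N$, over which $X\to X_0$ extends to an $A_5$-torsor of smooth proper curves with geometrically connected fibres, the $s_i$ extend to disjoint sections, and the $N$-torsion of both Jacobians is constant.
By Cassels' theorem~\cite{cassels}, a finitely generated domain of characteristic zero embeds in $\Z_p$ for infinitely many $p$.
Fix an embedding $R\hookrightarrow\Z_p$ with $p>16g^2$.

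Let $W\to W_0$ be the reduction of $X\to X_0$ over $\Fp$.
The $s_i$ reduce to distinct points $x_i\in W(\Fp)$.
The traces of Frobenius $a$ and $a_0$ of $W$ and $W_0$ satisfy
\[
a-a_0\equiv2g-2g_0\not\equiv0\pmod N,\qquad |a-a_0|\le4g\sqrt p<p,
\]
by the constancy of the $N$-torsion and by the Weil bound.
So $p$ does not divide $a-a_0=\#W_0(\Fp)-\#W(\Fp)$.
By Lemma~\ref{s4:lem:form}, each $x_i$ is a zero of a nonzero logarithmic form.

\smallskip
\emph{Choice of the covers.}
Let $k_0\subset k$ be the algebraic closure of the fraction field of $R$, and extend the embedding of $R$ to $k_0\hookrightarrow\Qpbar$.
We first work over $\Qpbar$, where $X$ has a smooth model $\cX$.
Let $C\to X$ be the maximal abelian cover of exponent $p$ and let $S_i\subset C(\Qpbar)$ be the fibre over $s_i$.
Take a finite extension of $\Qp$ over which $C$, the group action and the points of all the $S_i$ are defined, and over which $C$ has semistable reduction.
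Let $\cC$ be the base change of the minimal regular model over this field.
Then $\cC$ is semistable and equivariant, the points of the $S_i$ reduce to smooth points by regularity, and the special fibre has no rational tails by minimality.
Let $f\colon\cC\to\cX$ be as in Section~\ref{s:vertical}.

Define $U_i$ to be the union of the components of $\cC$ which $f$ does not contract to any $x_j$ with $j\ne i$.
A smooth rational component $w\subset U_i$ is contracted to a point, as $W$ has positive genus, and this point is not an $x_j$ with $j\ne i$.
So every component meeting $w$ also lies in $U_i$.
Hence $U_i$ has no rational tails.
By Lemma~\ref{s4:lem:vertical}, the unique component through the reduction of a point of $S_j$ is contracted to $x_j$, so it lies in $U_i$ if and only if $i=j$.
Proposition~\ref{s3:prop:criterion} now gives $\ell$ and $Z\to C$ such that $Y(c)$ and $Y(c')$ have different toric ranks, and thus nonisogenous Jacobians, whenever $c$ and $c'$ lie over different points of $S$.

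\smallskip
\emph{Return to $k$.}
The covers $Z\to C\to X$ descend to $k_0$ \cite[Exp.~X, Corollaire~1.8]{sga1}.
Apply Proposition~\ref{s2:prop:family} over $k_0$ and put $X'=\widetilde C$.
The resulting family separates $S$ over $k_0$, because it does so over $\Qpbar$.
Homomorphisms between abelian varieties do not change under extension of an algebraically closed field, so it still separates $S$ over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{s1:thm:toric}]
Write $S=\{s_1,\dots,s_n\}$.
By repeatedly blowing up reductions of these points on a regular semistable model, we find a semistable model $\cX$ on which the $s_i$ reduce to smooth points $x_i$ lying on distinct components $b_i$.
Let $C\to X$ be a cover whose stable model $\cC_0$ dominates $\cX$.

We may assume that all components of $\cC_0$ have positive geometric genus.
Indeed, take a model in which every node of $\cC_0$ is replaced by a nonempty chain of rational curves.
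Apply Lemma~\ref{s3:lem:support} to each new component, with $U$ the whole special fibre and $r\ne p$ odd.
The compositum of the resulting covers has ramification index at least $3$ on both branches of every node of $\cC_0$.
A component of $\cC_0$ of geometric genus zero has at least three such branches.
By the Riemann--Hurwitz formula, all components of the normalization of $\cC_0$ in the compositum have positive geometric genus, and we replace $\cC_0$ by this normalization.

Let $S_i\subset C(k)$ be the fibre over $s_i$.
Let $\cC\to\cC_0$ come from the minimal desingularization over a discretely valued field over which all these points are rational, so that they reduce to smooth points of $\cC$.
Define $U_i$ to be the union of the components whose image in $\cC_0$ contains the reduction of a point of $S_i$.
The rational components of $U_i$ form chains over nodes of $\cC_0$, and the components at both ends of such a chain also lie in $U_i$.
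Hence $U_i$ has no rational tails.
It contains the reductions of the points of $S_i$.
The image in $\cX$ of any of its components is irreducible and contains $x_i$, so it lies in $b_i$.
Therefore $U_i$ contains no reduction of a point of $S_j$ for $j\ne i$.
Propositions~\ref{s3:prop:criterion} and~\ref{s2:prop:family} finish the proof.
\end{proof}

\end{document}
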